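# Sharp Rates for the Nesterov Accelerated Shuffling Gradient Method in Convex Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Nesterov Accelerated Shuffling Gradient (NASG) method of Tran, Scheinberg and Nguyen adds one momentum step to each epoch of shuffling SGD. Its known rate on smooth convex finite sums is $O(1/T)$ after $T$ epochs. Changing only the learning rate, we prove last-iterate rates of $O(T^{-4/3})$ for Incremental Gradient and Single Shuffling, and $O(T^{-5/4})$ for Random Reshuffling. We also prove lower bounds for every schedule of epoch learning rates and momentum parameters in $[0,1]$. The rate $T^{-4/3}$ is optimal up to a constant. The rate $T^{-5/4}$ is optimal up to logarithms when the number of components is at least of order $\log^3T$. For worst-case sequences of permutations, $1/T$ is optimal up to logarithms.

## 1 Introduction

This paper concerns the problem
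$$\min_{x\in\mathbb R^d}\Big\{F(x):=\frac1n\sum_{i=1}^nf_i(x)\Big\},\tag{1}$$
where $n\ge2$ and the components $f_i$ are smooth and convex.

***Shuffling SGD.*** In each epoch, a shuffling method takes one gradient step on every component, in the order given by a permutation. Incremental Gradient (IG) reuses one deterministic permutation. Single Shuffling (SS) reuses one uniformly random permutation. Random Reshuffling (RR) draws an independent uniform permutation for each epoch. The unified scheme (U) allows any sequence of permutations. Without momentum, the error after $T$ epochs is of order $T^{-2/3}$.

***Nesterov's momentum.*** With exact gradients, momentum replaces $T$ by $T^2$ in the convergence rate (Nesterov, 1983). Tran et al. (2022) applied momentum once per epoch and proved the rate $O(1/T)$ for all four schemes. The full quadratic speedup would instead give $T^{-4/3}$. They also asked whether the dependence on $n$ can be improved. We therefore study the following question:

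> *What is the best rate that momentum between epochs can give, and how does it depend on the shuffling scheme?*

**Summary of our contributions.**

- For IG and SS, NASG achieves the full quadratic speedup, with rate $O(T^{-4/3})$. For RR it achieves $O(T^{-5/4})$. The algorithm, its momentum parameters and the assumptions are those of Theorem 4.1 of Tran et al. (2022).
- For SS and RR, the leading terms also decrease as $n^{-1/3}$ and $n^{-1/4}$, with no condition on the initial point.
- We prove that the exponents $4/3$ and $5/4$ cannot be improved by any choice of epoch learning rates and momentum parameters in $[0,1]$. For RR this requires $n\gtrsim\log^3T$.
- For the unified scheme, we improve the dependence on the problem parameters and show that no exponent larger than $1$ is possible.

**Table 1.** Error after $T$ epochs when the smoothness, initial distance and variance at the minimizer are of order one. The SS row assumes $T\ge n^2$, and the RR row assumes $\log^3T\lesssim n\le T^3$. Section 4 covers general parameters.

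| Scheme | NASG (Tran et al., 2022) | Our upper bound | Our lower bound |
|---|---|---|---|
| IG | $T^{-1}$ | $T^{-4/3}$ | $T^{-4/3}$ |
| SS | $T^{-1}$ | $n^{-1/3}T^{-4/3}$ | $n^{-1/3}T^{-4/3}$ |
| RR | $T^{-1}$ | $n^{-1/4}T^{-5/4}$ | $n^{-1/4}T^{-5/4}/\log^2T$ |
| U ($n\ge4$) | $T^{-1}$ | $T^{-1}$ | $T^{-1}/\log^2T$ |

**Related work.**

***Shuffling SGD schemes.*** Mishchenko et al. (2020) and Nguyen et al. (2021) proved the $T^{-2/3}$ rate, with a factor $n^{-1/3}$ for random orders. Liu and Zhou (2024) and Cai and Diakonikolas (2025) treated the last iterate. In the notation of Section 3, the best bound we know for RR without momentum is
$$\frac{LD^2}{nT}+\min\Big\{\frac{\sigma D}{\sqrt{nT}},\Big(\frac{L\sigma^2D^4}{nT^2}\Big)^{1/3}\Big\}.\tag{2}$$
It is due to Liu (2026). Chen and Zhang (2026) and Liu, Guo and Han (2026) extended it to the last iterate, up to logarithms. When $\sigma\asymp LD$, our RR bound is smaller than (2) as soon as $T\gg n^{1/3}$. The lower bounds of Rajput et al. (2020), Cha et al. (2023) and Liu (2026) concern methods without momentum.

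***Momentum techniques.*** The closest work is Tran et al. (2022), and we know of no earlier rate faster than $1/T$ for their method. Tran et al. (2024) study a different shuffling momentum method, and Khaled et al. (2025) study outer Nesterov momentum for Local SGD. Full-gradient acceleration and accelerated variance reduction (e.g., Lan et al., 2019) attain $T^{-2}$, but use full gradients. Our lower bounds are specific to NASG and do not apply to those methods.

***Ideas used from earlier work.*** The shifts $\xi_i$ in Section 3.2 come from Mishchenko et al. (2020), and the sequence $u_i$ is the shadow sequence of Liu, Guo and Han (2026). Our additional step is to run the acceleration argument on a convex surrogate built from these shifts. The accumulation of deterministic and stochastic errors is handled as in Devolder et al. (2014) and Lan (2012). The RR lower bound combines a maximum of linear functions, in the style of Nemirovski and Yudin (1983), with the isolation argument of Mulmuley et al. (1987).

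## 2 Nesterov Accelerated Shuffling Gradient Method

**Algorithm 1 (NASG; Tran et al., 2022).** Choose $x_0$ and set $y_0=x_0$. For $t=1,\dots,T$:

1. Set $y^{(t)}_0=y_{t-1}$ and take a permutation $\pi^{(t)}$ of $[n]$.
2. For $i=1,\dots,n$, set $y_i^{(t)}=y_{i-1}^{(t)}-\frac{\eta_t}{n}\nabla f_{\pi^{(t)}(i)}(y_{i-1}^{(t)})$.
3. Set $x_t=y_n^{(t)}$ and $y_t=x_t+\gamma_t(x_t-x_{t-1})$.

The output is $x_T$. A *schedule* is a deterministic choice of $\eta_t\ge0$ and $\gamma_t\in[0,1]$. It may depend on $n$, $T$ and the constants $L,D,\sigma$ below. This covers warm-up, decay and prescribed restarts. Our upper bounds use only the *standard schedule*
$$\eta_t=\eta>0,\qquad \gamma_t=\frac{t-1}{t+2}.$$

***Comparison with full-gradient methods.*** Some restriction on $\gamma_t$ is needed to keep Algorithm 1 a shuffling method. Take $\eta_{2k-1}=\alpha_k/(1+\Gamma)$, $\gamma_{2k-1}=\Gamma$ and $\eta_{2k}=\gamma_{2k}=0$. As $\Gamma\to\infty$, the inner iterates stop moving, and $(x_{2k})$ becomes full gradient descent with steps $\alpha_k$.

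## 3 Technical Settings

### 3.1 Theoretical Assumptions

**Assumption 3.1.** Each $f_i$ is convex with an $L$-Lipschitz gradient. The function $F$ has a minimizer $x_*$ with
$$\|x_0-x_*\|\le D,\qquad \frac1n\sum_{i=1}^n\|\nabla f_i(x_*)\|^2\le\sigma^2.$$

This assumption and $T\ge2$ are in force throughout. We write
$$F_*=F(x_*),\qquad \nu=\frac{\sigma}{LD},\qquad \nu_n=\frac{\nu}{\sqrt n},\qquad \Lambda=\log(2T).$$
The letters $c,C$ denote positive absolute constants that may change between occurrences. The symbols $\lesssim,\gtrsim,\asymp$ hide only such constants.

For a scheme $\mathrm S$, define the best achievable normalized error
$$\mathcal E_{\mathrm S}=\inf_{\text{schedules}}\ \sup\ \frac{\mathbb E[F(x_T)-F_*]}{LD^2}.$$
The supremum is over all instances satisfying Assumption 3.1, in any dimension. For IG and U it is also over the allowed permutations.

### 3.2 Basic Derivations

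Put $h_i(x)=f_i(x)-f_i(x_*)-\langle\nabla f_i(x_*),x-x_*\rangle$. These functions are nonnegative, convex and $L$-smooth, and their average is $F-F_*$.

Consider one epoch with learning rate $\eta$, permutation $\pi$ and inner iterates $z_0=y,z_1,\dots,z_n=x^+$. Define
$$\xi_i=-\frac\eta n\sum_{j\le i}\nabla f_{\pi(j)}(x_*),\qquad u_i=z_i-\xi_i.$$
Since $\xi_0=\xi_n=0$, we have $u_0=y$ and $u_n=x^+$. Moreover,
$$u_i=u_{i-1}-\frac\eta n\nabla h_{\pi(i)}(u_{i-1}+\xi_{i-1}).\tag{3}$$
Thus the epoch has the same endpoints as an epoch on the convex surrogate
$$\Phi_\pi(x)=\frac1n\sum_{i=1}^nh_{\pi(i)}(x+\xi_{i-1}).$$

This explains the three exponents. Near $x_*$, the surrogate differs from $F-F_*$ by $O(L\eta^2\sigma^2)$. With a fixed order, NASG accelerates on one surrogate and pays this error once. With arbitrary orders, it may pay the error $T$ times. Under RR, it accelerates on $\mathbb E\Phi_\pi$ and accumulates only the variance of $\nabla\Phi_\pi$.

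## 4 Theoretical Analysis

### 4.1 Convergence Rate for Fixed Orders

**Theorem 4.1 (IG and SS).** Use the standard schedule with $\eta L\le1/(10\sqrt T)$. Under IG with any permutation,
$$F(x_T)-F_*\le\frac{8D^2}{\eta T^2}+3L\eta^2\sigma^2.$$
Under SS,
$$\mathbb E[F(x_T)-F_*]\le\frac{8D^2}{\eta T^2}+\frac{5L\eta^2\sigma^2}{n}.$$

### 4.2 Convergence Rate for Random Reshuffling and the Unified Scheme

**Theorem 4.2 (RR).** Use the standard schedule with $\eta L\le\min\{\frac1{10},\frac12\sqrt{n/T}\}$. Under RR,
$$\mathbb E[F(x_T)-F_*]\le\frac{8D^2}{\eta T^2}+(3+4\eta LT)\frac{L\eta^2\sigma^2}{n}.$$

**Theorem 4.3 (Unified scheme).** Use the standard schedule with $\eta L\le1/(10\sqrt T)$. For every sequence of permutations,
$$F(x_T)-F_*\le\frac{8D^2}{\eta T^2}+4TL\eta^2\sigma^2.$$

**Corollary 4.4.** Optimizing $\eta$ gives
$$\mathcal E_{\rm IG}\lesssim\frac1{T^{3/2}}+\frac{\nu^{2/3}}{T^{4/3}},\qquad
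\mathcal E_{\rm SS}\lesssim\frac1{T^{3/2}}+\frac{\nu_n^{2/3}}{T^{4/3}},\qquad
\mathcal E_{\rm U}\lesssim\frac1{T^{3/2}}+\frac{\nu^{2/3}}{T},$$
$$\mathcal E_{\rm RR}\lesssim\frac1{T^2}+\frac1{\sqrt n\,T^{3/2}}+\frac{\nu_n^{2/3}}{T^{4/3}}+\frac{\nu_n^{1/2}}{T^{5/4}}.$$

**Remark 4.5 (Comparison).** The bounds of Tran et al. (2022) are $O((1+\nu^2)/T)$ for U and IG, and $O((1+\nu_n^2)/T)$ for SS and RR. Corollary 4.4 implies them for all parameter values.

The faster rates require no knowledge of $D$ or $\sigma$. The choices $\eta=1/(10LT^{2/3})$ for IG and $\eta=1/(10LT^{3/4})$ for RR give errors at most
$$\frac{80LD^2+\sigma^2/L}{T^{4/3}}\qquad\text{and}\qquad\frac{80LD^2+\sigma^2/(nL)}{T^{5/4}},$$
respectively.

For fixed $L,D,\sigma$ and tuned $\eta$, the leading term in the number of gradient evaluations needed for accuracy $\varepsilon\to0$ drops from $n/\varepsilon$ to $n/\varepsilon^{3/4}$ for IG, $(n/\varepsilon)^{3/4}$ for SS, and $(n/\varepsilon)^{4/5}$ for RR.

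### 4.3 Lower Bounds for All Schedules

**Theorem 4.6.**

**(a)** For every $n\ge2$,
$$\mathcal E_{\rm IG}\gtrsim\min\Big\{1,\nu^2,\frac{\nu^{2/3}}{T^{4/3}}\Big\},\qquad
\mathcal E_{\rm SS},\ \mathcal E_{\rm RR}\gtrsim\min\Big\{1,\nu_n^2,\frac{\nu_n^{2/3}}{T^{4/3}}\Big\}.$$

**(b)** There is an absolute constant $C_*$ such that, for $n\ge C_*\Lambda^3$,
$$\mathcal E_{\rm RR}\gtrsim\min\Big\{1,\frac{\nu_n}{\Lambda^4\sqrt T},\frac{\nu_n^{1/2}}{\Lambda^2T^{5/4}}\Big\}.$$

**(c)** For every $n\ge4$,
$$\mathcal E_{\rm U}\gtrsim\frac1T\min\Big\{1,\frac{\nu}{\Lambda^2}\Big\}.$$

Comparing this theorem with Corollary 4.4 gives the following. Here $\tilde\Theta$ hides logarithmic factors.

**Corollary 4.7 (Optimal rates).**

- If $T^{-1/4}\le\nu\le T^2$, then $\mathcal E_{\rm IG}\asymp\nu^{2/3}T^{-4/3}$.
- If $T^{-1/4}\le\nu_n\le T^2$, then $\mathcal E_{\rm SS}\asymp\nu_n^{2/3}T^{-4/3}$.
- If $\nu\asymp1$ and $C_*\Lambda^3\le n\le T^3$, then $\mathcal E_{\rm RR}=\tilde\Theta(n^{-1/4}T^{-5/4})$.
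- If $\nu\asymp1$ and $n\ge4$, then $\mathcal E_{\rm U}=\tilde\Theta(1/T)$.

**Remark 4.8 (When momentum helps RR).** Chen and Zhang (2026, Corollary 1) prove that, under Assumption 3.1, RR with $\gamma_t=0$ and a tuned constant learning rate has expected last-iterate error at most (2), up to logarithms in $nT$. For $\nu\asymp1$ and $n\ge T^3$, this matches Theorem 4.6(b). Hence, for $\nu\asymp1$ and all $n\ge C_*\Lambda^3$,
$$\mathcal E_{\rm RR}=\tilde\Theta\big(\min\{(nT)^{-1/2},\ n^{-1/4}T^{-5/4}\}\big).$$
The change of regime occurs at $T\approx n^{1/3}$.

## 5 Conclusions and Future Work

The optimal exponent of NASG is $4/3$ for a fixed order, $5/4$ for independent random orders, and $1$ for worst-case orders. Without momentum, these schemes share the exponent $2/3$.

Several finer questions remain. We have not shown that the $T^{-3/2}$ terms, which dominate at small variance, are necessary. The bounds for RR and U have logarithmic gaps, and those for U differ in their dependence on $\nu$. For RR with $n\ll\log^3T$, we only place the exponent between $5/4$ and $4/3$. Our upper bounds use convexity of every component, and our lower bounds do not cover parameters chosen adaptively from observed gradients.

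# Appendix

## A Technical Lemmas

### A.1 Basic Inequalities

A nonnegative $L$-smooth function $h$ satisfies $\|\nabla h\|^2\le2Lh$. Inserting this in the descent inequality gives
$$\big|\sqrt{h(x)}-\sqrt{h(x')}\big|\le\sqrt{L/2}\,\|x-x'\|.\tag{4}$$
If $h$ is convex and $L$-smooth, then for all $x,w,u$,
$$h(x)-h(w)\le\langle\nabla h(u),x-w\rangle+\tfrac L2\|x-u\|^2.\tag{5}$$

**Lemma A.1.** Let $a_1,\dots,a_n$ be vectors with mean $\bar a$, and put $A^2=\frac1n\sum_j\|a_j\|^2$. For every $i$ and $\pi$,
$$\Big\|\frac1n\sum_{j\le i}(a_{\pi(j)}-\bar a)\Big\|^2\le\frac{A^2}4.$$
For fixed vectors and uniform $\pi$, the expectation of the left side is at most $A^2/(2n)$.

*Proof.* The vector equals $\frac1n\sum_j(\mathbf 1_{j\le i}-i/n)a_{\pi(j)}$, so the first claim follows from Cauchy–Schwarz. By the variance formula for sampling without replacement (Mishchenko et al., 2020, Lemma 1), the expectation equals
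$$\frac{i(n-i)}{n^2(n-1)}\cdot\frac1n\sum_j\|a_j-\bar a\|^2\le\frac{A^2}{2n}.\qquad\square$$

### A.2 Key Lemma and Its Proof

We use the notation of Section 3.2, with a fixed starting point $y$, and treat three cases together.

| Case | Permutation $\pi$ | $\Psi$ | $\rho$ | $k$ |
|---|---|---|---|---|
| (U) | deterministic | $F-F_*$ | $1/4$ | $0$ |
| (R) | uniform | $\mathbb E\Phi_\pi$ | $1/(2n)$ | $1$ |
| (F) | deterministic | $\Phi_\pi$ | $1/4$ | $2$ |

In each case, $\Psi$ is a deterministic, nonnegative, convex, $L$-smooth function.

For a sequence of vectors, write $\|a\|_{\rm av}^2=\mathbb E\frac1n\sum_{i=0}^{n-1}\|a_i\|^2$. Let $r$ be any number with $r\ge\|\xi\|_{\rm av}$. Applying (4) to each $h_i$ and using Minkowski's inequality gives
$$\big|\sqrt{\Psi(x)}-\sqrt{F(x)-F_*}\big|\le\sqrt{L/2}\,r\qquad\text{for all }x.\tag{6}$$

**Lemma A.2 (One epoch).** Suppose $\kappa:=\eta L\le1/10$. For every fixed $w$,
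$$(1-4\rho\kappa^2)\,\mathbb E\Psi(x^+)\le\Psi(w)+\frac{\|y-w\|^2-\mathbb E\|x^+-w\|^2}{2\eta}+2\kappa^kLr^2.$$

*Proof.* Put
$$p_j=\nabla h_{\pi(j)}(z_{j-1}),\qquad \delta^2=\mathbb E\|x^+-y\|^2,\qquad b^2=2\rho L\eta^2\,\mathbb E\Psi(x^+).$$
By (3), $x^+=y-\eta\bar p$, where $\bar p$ is the mean of the $p_j$.

*Step 1: movement within the epoch.* Define
$$\omega_i=u_i-y-\frac in(x^+-y)=-\frac\eta n\sum_{j\le i}(p_j-\bar p),\qquad W=\|\omega\|_{\rm av}.$$
Then $\|z-y\|_{\rm av}\le r+W+\delta$.

Split $p_j=\nabla h_{\pi(j)}(y)+e_j$, where $\|e_j\|\le L\|z_{j-1}-y\|$. Apply Lemma A.1 to both parts, using its deterministic bound for the $e_j$. This gives
$$W\le\eta\sqrt{2\rho L(F(y)-F_*)}+\frac\kappa2(r+W+\delta).$$
By (6), and by (4) applied to $\Psi$,
$$\sqrt{F(y)-F_*}\le\sqrt{\mathbb E\Psi(x^+)}+\sqrt{L/2}\,(r+\delta).$$
Since $\rho\le1/4$, we obtain $(1-\kappa/2)W\le b+\kappa(r+\delta)$. Hence
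$$\|x^+-u\|_{\rm av}\le W+\delta\le\frac{20b+20\kappa r+21\delta}{19},\qquad
\|x^+-z\|_{\rm av}\le\frac{20b+21r+21\delta}{19}.$$
Cauchy–Schwarz now yields
$$\|x^+-u\|_{\rm av}^2\le4(b^2+\kappa^2r^2+\delta^2),\qquad
\|x^+-z\|_{\rm av}^2\le4(b^2+r^2+\delta^2).\tag{7}$$

*Step 2: descent.* Put $R=(\|y-w\|^2-\mathbb E\|x^+-w\|^2)/(2\eta)$. Then
$$\mathbb E\langle\bar p,x^+-w\rangle=R-\frac{\delta^2}{2\eta},\qquad 2Lb^2=4\rho\kappa^2\,\mathbb E\Psi(x^+).$$
In case (U), apply (5) to $h_{\pi(i)}$ at $z_{i-1}$, average over $i$, and use (7):
$$\Psi(x^+)-\Psi(w)\le R-\frac{\delta^2}{2\eta}+2L(b^2+r^2+\delta^2).$$
The coefficient of $\delta^2$ is negative, which proves this case.

In the other cases, apply (5) to $h_{\pi(i)}(\cdot+\xi_{i-1})$ at $u_{i-1}$. The gradient there is again $p_i$, so
$$\mathbb E\Phi_\pi(x^+)-\Psi(w)\le R-\frac{\delta^2}{2\eta}+2L(b^2+\kappa^2r^2+\delta^2).\tag{8}$$
This proves case (F).

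*Step 3: dependence of $x^+$ on $\pi$ in case (R).* Let $\Gamma=\Psi-\Phi_\pi$. Smoothness of $\Psi$, convexity of $\Phi_\pi$ and Young's inequality give
$$\Gamma(x^+)\le\Gamma(y)+\eta\|\nabla\Gamma(y)\|^2+\Big(\frac1{4\eta}+\frac L2\Big)\|x^+-y\|^2.$$
We have $\mathbb E\Gamma(y)=0$. Since the mean minimizes the mean squared deviation,
$$\mathbb E\|\nabla\Gamma(y)\|^2\le\mathbb E\|\nabla\Phi_\pi(y)-\nabla F(y)\|^2\le L^2r^2.$$
Add the resulting bound on $\mathbb E\Gamma(x^+)$ to (8). The coefficient of $\delta^2$ becomes $\frac52L-\frac1{4\eta}\le0$, and that of $Lr^2$ becomes $2\kappa^2+\kappa\le2\kappa$. $\square$

## B Proofs of Theorems 4.1–4.3: Upper Bounds

We use case (F) for IG, and for SS conditionally on its permutation. We use case (R) for RR and case (U) for the unified scheme. In each case, $\Psi$ is the same function in every epoch.

By Lemma A.1, we may take $r^2=\eta^2\sigma^2/4$ for IG and U, and $r^2=\eta^2\sigma^2/(2n)$ for RR. For SS, take $r=\|\xi\|_{\rm av}$ for the drawn permutation, so that $\mathbb Er^2\le\eta^2\sigma^2/(2n)$. The conditions on $\eta$ ensure that $\kappa\le1/10$ and $4\rho\kappa^2T\le1/2$.

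Set $\theta_t=2/(t+1)$, $v_0=x_0$ and $v_t=x_{t-1}+(x_t-x_{t-1})/\theta_t$. The choice of $\gamma_t$ gives
$$y_{t-1}=(1-\theta_t)x_{t-1}+\theta_tv_{t-1},\qquad x_t=(1-\theta_t)x_{t-1}+\theta_tv_t.$$
Apply Lemma A.2 to epoch $t$, conditionally on the past, with $w=(1-\theta_t)x_{t-1}+\theta_tx_*$. By convexity and (6),
$$\Psi(w)\le(1-\theta_t)\Psi(x_{t-1})+\theta_tLr^2/2.$$
Define $B_0=2D^2/\eta$ and, for $t\ge1$,
$$B_t=(t+1)^2\,\mathbb E\Psi(x_t)+\frac2\eta\mathbb E\|v_t-x_*\|^2.$$
Multiply the inequality of Lemma A.2 by $(t+1)^2$. Since $(t+1)^2(1-\theta_t)=t^2-1$, which vanishes at $t=1$, we get
$$(1-4\rho\kappa^2)B_t\le B_{t-1}+(t+1)Lr^2+2(t+1)^2\kappa^kLr^2.$$
Bernoulli's inequality gives $(1-4\rho\kappa^2)^T\ge1/2$. Unrolling and dividing by $(T+1)^2$, we obtain
$$\mathbb E\Psi(x_T)\le\frac{4D^2}{\eta T^2}+(2+4T\kappa^k)Lr^2.$$
By (6), $F-F_*\le2\Psi+Lr^2$. Therefore
$$\mathbb E[F(x_T)-F_*]\le\frac{8D^2}{\eta T^2}+(5+8T\kappa^k)Lr^2.$$
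Substitute the values of $k$ and $r$. For IG and SS use $T\kappa^2\le1/2$, and for SS average over the permutation. This proves the three theorems. $\square$

**Proof of Corollary 4.4.** Substitute the following values of $\eta L$:

- IG: $\min\{1/(10\sqrt T),(\nu T)^{-2/3}\}$. For SS, replace $\nu$ by $\nu_n$.
- RR: $\min\{\frac1{10},\frac12\sqrt{n/T},(\nu_nT)^{-2/3},\nu_n^{-1/2}T^{-3/4}\}$.
- U: $\min\{1/(10\sqrt T),\nu^{-2/3}/T\}$. $\square$

## C Proof of Theorem 4.6(a): The $T^{-4/3}$ Lower Bound

Fix an arbitrary schedule. We first collect tools that are also used in Appendices D and E.

### C.1 Basic Derivations

**Scaling.** Running NASG on $\lambda R^2f_i(\cdot/R)$ with rates $\eta_t$ is equivalent to running it on $f_i$ with rates $\lambda\eta_t$. This transformation multiplies distances by $R$, smoothness by $\lambda$, gradients by $\lambda R$ and values by $\lambda R^2$. We may thus assume $L=2$ and $D=1$, so that $\nu=\sigma/2$. We also assume $\sigma>0$, since otherwise there is nothing to prove.

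**Weights.** Define
$$M_T=1,\qquad M_t=1+\gamma_tM_{t+1},\qquad a_t=\eta_tM_t,\qquad H=\sum_{t=1}^Ta_t.$$
Then $1\le M_t\le T-t+1$. Let $\nabla_{t,i}$ be the $i$th gradient used in epoch $t$. With $x_{-1}=x_0$ and $\gamma_0=0$,
$$x_t-x_{t-1}=\gamma_{t-1}(x_{t-1}-x_{t-2})-\frac{\eta_t}n\sum_i\nabla_{t,i}.$$
Unrolling gives
$$x_T=x_0-\sum_{t,i}\frac{a_t}{n}\nabla_{t,i}.\tag{9}$$
Every earlier iterate, including the inner ones, has the same form with coefficients in $[0,a_t/n]$.

We call $a_t$ the *weight* of epoch $t$. The epoch is *active* if $\eta_t\ge\bar\eta:=H/(2T^2)$. Since $M_t\le T$, the active epochs have total weight at least $H/2$.

**An instance that penalizes small $H$.** Let
$$\chi_\epsilon(s)=\int_0^s\min\{\max\{v,0\},\epsilon\}\,dv.$$
Take $f_i=\mu\chi_{1/2}$ for all $i$, with $\mu=\min\{1,1/H\}$ and $x_0=1$. By (9), $x_T\ge1/2$, so
$$F(x_T)-F_*\ge\tfrac18\min\{1,1/H\}.\tag{10}$$
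This proves all of Theorem 4.6 when $H<1$, so we assume $H\ge1$ from now on.

The remaining instances start at a minimizer and penalize large $H$. Taking a direct sum with the instance above adds the two errors and makes the initial distance exactly $D$.

**Smoothed support functions.** For a closed convex set $K\ni0$, let
$$h_K(z)=\max_{v\in K}\{\langle v,z\rangle-\tfrac12\|v\|^2\}.$$
This function is convex, nonnegative and $1$-smooth, and $h_K(0)=0$. Its gradient is the projection onto $K$.

### C.2 An Instance That Records Movement Within Epochs

On $\mathbb R^2\times\mathbb R$, take $K=\{(g,-p):p\ge\|g\|^2/2\}$, and write $\nabla h_K(w,s)=(g,-p)$. The optimality conditions for the projection are
$$w=(1+\mu)g,\qquad \mu=s+p\ge0,\qquad \mu\,(p-\|g\|^2/2)=0.$$
If $s\le1$, then $\mu\le1+\|w\|$. Otherwise we would have $\|g\|\le\min\{1,\|w\|\}$ and $\mu=s+\|g\|^2/2\le1+\|w\|$, a contradiction. Thus
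$$s\le1\quad\Longrightarrow\quad g=\lambda w\ \text{ with }\ \frac1{2+\|w\|}\le\lambda\le1.\tag{11}$$

Given $0<\epsilon\le1/2$ and vectors $\zeta_i\in\mathbb R^2$ with sum zero, define
$$f_i(w,s)=h_K(w,s)+\frac{\chi_\epsilon(s)}H+\langle\zeta_i,w\rangle,\qquad x_0=x_*=0.\tag{12}$$
The components are convex and $2$-smooth, $F_*=0$, and $\nabla f_i(0)=(\zeta_i,0)$.

Let $G_t^2$ be the average of $\|g\|^2$ over the $n$ query points of epoch $t$. For a permutation $\pi$, put $S_i=\frac1n\sum_{j\le i}\zeta_{\pi(j)}$. We call $\pi$ *$\alpha$-spread* if there are sets $A,B\subset\{0,\dots,n-1\}$, each of size at least $n/21$, such that $\|S_i-S_j\|\ge\alpha$ for all $i\in A$ and $j\in B$.

**Lemma C.1.** Suppose a run on (12) ends with $F(x_T)<\epsilon^2/(2H)$. Then $s\le1$ at every iterate, and
$$\sum_ta_tG_t^2\le4\epsilon.$$
Moreover, every $\alpha$-spread epoch satisfies $G_t\ge c\min\{\alpha,\eta_t\alpha,1\}$.

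*Proof.* Let $P=\sum_{t,i}(a_t/n)p_{t,i}$, where $p_{t,i}$ is the value of $p$ at the corresponding query point. Since $0\le\chi_\epsilon'\le\epsilon$, (9) shows that the final $s$-coordinate is at least $P-\epsilon$, and that every iterate has $s\le P$. The hypothesis forces the final $s$-coordinate to be less than $\epsilon$. Hence $P<2\epsilon\le1$. Together with $\|g\|^2\le2p$, this proves the first two claims.

For the last claim, we may assume $G_t\le\alpha/2$. The $w$-parts of inner iterates $i\in A$ and $j\in B$ are then at distance at least $\eta_t(\alpha-G_t)\ge\eta_t\alpha/2$. So $\|w\|\ge\eta_t\alpha/4$ holds throughout $A$ or throughout $B$. By (11), at least $n/21$ query points have $\|g\|\ge\eta_t\alpha/(8+\eta_t\alpha)$. $\square$

**Lemma C.2.**

(i) Suppose the first $k$ vectors in the order are equal and have norm $\sigma$, where $n/7\le k<n$. Then the order is $(\sigma/21)$-spread.

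(ii) Suppose $\zeta_1=-\zeta_2=\sigma\sqrt{n/2}\,e_1$ and the other vectors vanish. Then a uniform permutation is $(\sigma/\sqrt{2n})$-spread with probability at least $17/21$.

*Proof.* For (i), take $A=\{0,\dots,\lfloor k/3\rfloor\}$ and $B=k-A$.

For (ii), let $k$ be the distance between the positions of $\zeta_1$ and $\zeta_2$. Exactly $k$ of $S_0,\dots,S_{n-1}$ equal one vector of norm $\sigma/\sqrt{2n}$, and the rest vanish. For $1\le j<n$, we have $\Pr(k=j)+\Pr(k=n-j)=2/(n-1)$. Hence
$$\Pr\big(\min\{k,n-k\}<n/21\big)\le\frac{2n}{21(n-1)}\le\frac4{21}.\qquad\square$$

### C.3 Proof of Theorem 4.6(a)

For IG, let the order consist of $\lfloor n/2\rfloor$ copies of a vector, then as many copies of its negative, then at most one zero. For SS and RR, use the vectors of Lemma C.2(ii). In both cases, choose their size so that the spread in Lemma C.2 is
$$\alpha=\frac1{\min\{1,\bar\eta\}\sqrt H}.$$
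With probability at least $1/2$, the active $\alpha$-spread epochs have total weight at least $H/4$. For IG this is certain. For SS and RR it follows from Markov's inequality, applied to the weight of the active epochs that are not spread.

Suppose this event holds and $F(x_T)<\epsilon^2/(2H)$. Lemma C.1 gives $G_t\ge c/\sqrt H$ on those epochs, and hence $c^2/4\le4\epsilon$. This is false for a small absolute constant $\epsilon$. Therefore
$$\mathbb EF(x_T)\gtrsim\frac1H=\alpha^2\min\{1,\bar\eta\}^2.$$
Now rescale with $\lambda=1$ so that the spread becomes $\alpha'=\sigma/21$ for IG, or $\alpha'=\sigma/\sqrt{2n}$ for SS and RR. The instance then satisfies Assumption 3.1. Together with (10), the worst-case error is at least a constant times
$$\frac1H+(\alpha')^2\min\Big\{1,\frac H{T^2}\Big\}^2\gtrsim\min\Big\{(\alpha')^2,\frac{(\alpha')^{2/3}}{T^{4/3}}\Big\}.\qquad\square$$

## D Proof of Theorem 4.6(b): Random Reshuffling

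We use a smoothed maximum of $N$ linear functions. The random order concentrates most gradients of an epoch on a few of them, whatever the starting point is. The whole run therefore pushes unevenly on the $N$ functions, and their maximum ends well above their mean.

**The instance.** We choose absolute constants in this order: $c_0$ small, an integer $C_0\ge100$ large, and $C_*$ large. Let $m$ be the least positive integer with $2^m\ge16C_0m^4T$, and put
$$N=2^m,\qquad B=C_0m^4,\qquad q=\Big\lfloor\frac n{2m}\Big\rfloor,\qquad \Delta=\frac{c_0\sqrt q}{m},\qquad G=\frac{\sigma\Delta\min\{1,\bar\eta\}}{16n\sqrt m}.$$
Then $m\lesssim\Lambda$ and $N\lesssim\Lambda^4T$. For large $C_*$, we have $q\ge n/(4m)$, and $q/m^2$ exceeds any prescribed constant.

Index the coordinates of $\mathbb R^N$ by $k\in\{-1,1\}^m$, and let
$$b_k=\Big(\frac k{\sqrt m},\ \mathbf 1_{\{k\}}-\frac{\mathbf 1}N\Big)\in\mathbb R^m\times\mathbb R^N,\qquad K=G\operatorname{conv}\{b_k\}.$$
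Note that $\|b_k\|^2\le2$ and $\sum_kb_k=0$. Let $\zeta_1,\dots,\zeta_n\in\mathbb R^m$ consist of $q$ copies of each vector $\pm\sigma e_j$, padded with zeros. Define
$$f_i(z)=h_K(z)+\langle(\zeta_i,0),z\rangle,\qquad x_0=x_*=0.$$
Assumption 3.1 holds and $F=h_K$. By the variational characterization of the projection,
$$\langle z,b_k-b_l\rangle\ge4G\ \text{ for all }l\ne k\quad\Longrightarrow\quad\nabla h_K(z)=Gb_k.\tag{13}$$

**Step 1: most gradients of an active epoch are among $B$ vertices.** Condition on the starting point $y$ of an active epoch $t$. Generate its permutation by sorting independent uniform times $\tau_1,\dots,\tau_n\in[0,1)$. Put
$$Z(\tau)=\frac1\sigma\sum_{i:\tau_i<\tau}\zeta_i\in\mathbb Z^m,\qquad
\omega=\frac{\eta_t\sigma}{n\sqrt m},\qquad
\beta_k(\tau)=\frac{\langle y,b_k\rangle}\omega-\langle Z(\tau),k\rangle.$$
At each grid time $\tau\in\{0,1/B,\dots,(B-1)/B\}$, let the *winner* $k(\tau)$ maximize $\beta_k(\tau)$, with a fixed rule for ties.

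Fix a component $i$, and let $\hat\tau=\lfloor B\tau_i\rfloor/B$. With probability at least $0.97$, we have $\hat\tau\in[0.01,0.99]$. Condition on such a value of $\tau_i$.

The coordinates $Z_j(\hat\tau)$ are independent. Each contains, up to sign, an independent $\mathrm{Binomial}(q,\hat\tau)$ summand, coming from a group of $q$ components that excludes $i$. Hence each has all its atoms bounded by $C/\sqrt q$. For each $j$,
$$\max_{k:k_j=1}\beta_k(\hat\tau)-\max_{k:k_j=-1}\beta_k(\hat\tau)=A_j-2Z_j(\hat\tau),$$
where $A_j$ depends only on the other coordinates. The probability that any of these $m$ differences lies in $[-\Delta,\Delta]$ is at most $Cm(\Delta+1)/\sqrt q\le0.01$. Outside this event, the winner leads every other index by more than $\Delta$.

Each coordinate of $Z(\tau_i)-Z(\hat\tau)$ is a sum of independent signed Bernoulli variables with parameter at most $1/B$. The signs balance, apart from the omitted component $i$, so its second moment is at most $2q/B$. Thus
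$$\mathbb E\|Z(\tau_i)-Z(\hat\tau)\|_1\le m\sqrt{2q/B}.$$
For large $C_0$, Markov's inequality makes this norm at most $\Delta/4$ with probability at least $0.99$.

Altogether, with probability at least $0.95$, the index $k=k(\hat\tau)$ still leads by at least $\Delta/2$ at time $\tau_i$. In that case we call the pair $(t,i)$ *successful*.

Component $i$ is evaluated at
$$z=y-\frac{\eta_t\sigma}n(Z(\tau_i),0)+e,\qquad\|e\|\le\sqrt2\,\eta_tG,$$
because $\|\nabla h_K\|\le\sqrt2G$. For a successful pair and $l\ne k$,
$$\langle z,b_k-b_l\rangle\ge\frac{\omega\Delta}2-4\eta_tG\ge4G.$$
The last inequality holds because both $4\eta_tG$ and $4G$ are at most $\omega\Delta/4$. By (13), $\nabla h_K(z)=Gb_{k(\hat\tau)}$.

**Step 2: the final error.** Give the pair $(t,i)$ weight $a_t/n$. By Markov's inequality, with probability at least $0.9$ the successful pairs carry at least half of the active weight, and hence at least $H/4$. We work on this event.

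Let $S$ contain all winners of active epochs and their negatives. Then $|S|\le2BT\le N/8$. The linear terms cancel in each epoch, so (9) gives
$$x_T=-GH\sum_kp_kb_k$$
for a probability vector $p$ with $p(S)\ge1/4$. Since $S^c=-S^c$, the average of $Gb_k$ over $k\in S^c$ is
$$v=G\Big(0,\frac{\mathbf 1_{S^c}}{|S^c|}-\frac{\mathbf 1}N\Big)\in K.$$
We compute
$$\langle v,x_T\rangle=G^2H\Big(\frac1N-\frac{p(S^c)}{|S^c|}\Big)\ge\frac{G^2H}{7N},\qquad
\|v\|^2=G^2\Big(\frac1{|S^c|}-\frac1N\Big)\le\frac{G^2}{7N}.$$
Since $H\ge1$, it follows that $F(x_T)\ge G^2H/(14N)$.

Substitute the values of $G$ and $N$, and combine with (10). The worst-case expected error is at least a constant times
$$\frac1H+\frac{\nu_n^2H}{\Lambda^8T}\min\Big\{1,\frac H{T^2}\Big\}^2
\gtrsim\min\Big\{\frac{\nu_n}{\Lambda^4\sqrt T},\frac{\nu_n^{1/2}}{\Lambda^2T^{5/4}}\Big\}.$$
The last step is the AM–GM inequality, applied separately for $H\ge T^2$ and $H<T^2$. $\square$

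## E Proof of Theorem 4.6(c): Unified Scheme

We use (12) with $k=\lfloor n/4\rfloor\ge n/7$ copies of each of $\pm e_1,\pm e_2$, padded with zeros.

**Lemma E.1.** Suppose $H=T$, and let $\epsilon=c_0/\Lambda^2$ for a sufficiently small absolute constant $c_0$. Then some sequence of permutations gives $F(x_T)\ge\epsilon^2/(2T)$.

**Proof of Theorem 4.6(c).** If $H\le T$, use (10). Otherwise, apply Lemma E.1 to the rates $\lambda\eta_t$, where $\lambda=T/H\le1$, and rescale with this $\lambda$ and $R=\sigma/\lambda$. The resulting instance satisfies Assumption 3.1 and has error at least $c\sigma^2H/(\Lambda^4T^2)$. The geometric mean of this bound and (10) is at least $c\sigma/(\Lambda^2T)$. $\square$

**Proof of Lemma E.1.** The permutations are chosen to increase the angular momentum of $w$ around the origin.

Let $w_t$ be the $w$-part of $x_t$. Put $m_t=\gamma_t(w_t-w_{t-1})$, with $m_0=0$. Before epoch $t$, choose a unit vector $u_t$ with
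$$u_t\perp w_{t-1},\qquad\langle u_t,m_{t-1}\rangle\ge0.$$
Sort the components by decreasing $\langle\zeta_i,u_t\rangle$, keeping equal vectors together. By Lemma C.2(i), this order is $(1/21)$-spread. The inner products sum to zero, and the first $k$ are at least $1/\sqrt2$. Hence
$$\langle S_i,u_t\rangle\ge0\ \text{ for all }i,\qquad\frac1n\sum_{i=0}^{n-1}\langle S_i,u_t\rangle\ge c.\tag{14}$$

Suppose, for a contradiction, that $F(x_T)<\epsilon^2/(2T)$. The constants below do not depend on $c_0$. Lemma C.1 gives $s\le1$ throughout, $\sum_ta_tG_t^2\le4\epsilon$, and $G_t\ge c\min\{\eta_t,1\}$. For small $c_0$, these imply
$$\eta_t\le\tfrac18,\qquad \eta_t\le CG_t,\qquad \eta_tG_t\le\tfrac12,\qquad\sum_tM_t\eta_t^3\le C\epsilon.\tag{15}$$

*Step 1: the iterates are bounded and the momentum is small.* Let $X$ be the maximum of $\|w\|$ over all inner iterates, including the endpoints of epochs. By (11), $\|w\|\le(2+X)\|g\|$ at each of them.

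Within epoch $t$, the $w$-parts of any two iterates differ by at most $\eta_t(1+G_t)\le\min\{1,CG_t\}$. Some query point of the epoch has $\|g\|\le G_t$. So the starting point satisfies $\|w_{t-1}+m_{t-1}\|\le C(2+X)G_t$. The $\zeta_i$ cancel, so the whole epoch moves $w$ by at most $\eta_tG_t$. Hence
$$\|w_t\|^2\ge\|w_{t-1}+m_{t-1}\|^2-A_t',\qquad A_t':=C(2+X)\eta_tG_t^2.$$
Put $Q_t=\|w_t\|^2$. We have the identity
$$\|w_t+m_t\|^2=Q_t+\gamma_t(Q_t-Q_{t-1})+\gamma_t(1+\gamma_t)\|w_t-w_{t-1}\|^2.$$
Consequently, for some numbers $A_t\ge\|m_{t-1}\|^2$,
$$Q_t-Q_{t-1}=\gamma_{t-1}(Q_{t-1}-Q_{t-2})+A_t-A_t'.$$
This is the recursion that led to (9), with $Q_0=Q_{-1}=0$. Unrolling it gives
$$\max_tQ_t\le\sum_tM_tA_t=Q_T+\sum_tM_tA_t'.$$
At $x_T$ we have $\|g\|^2\le2h_K(x_T)\le\epsilon^2$, so (11) gives $\|w_T\|\le4\epsilon$. The right side above is therefore at most $C(2+X)\epsilon$.

It follows that $X\le1+\sqrt{C(2+X)\epsilon}$. For small $c_0$, we conclude that
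$$X\le2,\qquad\sum_tM_t\|m_{t-1}\|^2\le C\epsilon.\tag{16}$$

*Step 2: the effect of one epoch.* Let $w^i$ be the $w$-part of inner iterate $i$ in epoch $t$, and put $\hat w^i=w^i+\eta_tS_i$. By (11) and (16), there are $\lambda_i\in[1/4,1]$ with
$$\hat w^i=\Big(1-\frac{\eta_t\lambda_i}n\Big)\hat w^{i-1}+\frac{\eta_t^2\lambda_i}nS_{i-1}.$$
Using $S_0=S_n=0$ and (14), we obtain
$$w_t=q_t(w_{t-1}+m_{t-1})+b_t,\qquad 1-\eta_t\le q_t\le1,\qquad\langle b_t,u_t\rangle\ge c_1\eta_t^2,\tag{17}$$
for an absolute constant $c_1\in(0,1]$. In particular, $\langle u_t,w_t\rangle\ge c_1\eta_t^2$.

Define $J_t=|\det(w_{t-1},w_t)|$. By the choice of $u_t$,
$$J_t=\|w_{t-1}\|\langle u_t,w_t\rangle,\qquad \gamma_{t-1}J_{t-1}=\|w_{t-1}\|\langle u_t,m_{t-1}\rangle.$$
Thus (17) gives
$$J_t\ge(1-\eta_t)\gamma_{t-1}J_{t-1}+c_1\eta_t^2\|w_{t-1}\|,\qquad
\gamma_{t-1}J_{t-1}\le\|w_{t-1}\|\,\|m_{t-1}\|.\tag{18}$$

*Step 3: an interval with little damping.* For $\tau\in[T]$, let $I_\tau=\{t\le\tau:\tau-t<M_t/2\}$. Each $t$ belongs to at least $M_t/2$ of these sets. Since $\sum_t\eta_tM_t=T$, some $\tau$ has $\sum_{t\in I_\tau}\eta_t\ge1/2$.

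Let $t_0=\min I_\tau$, and let $t_1\le\tau$ be the first index with $\sum_{t=t_0}^{t_1}\eta_t\ge1/2$. Put $I=\{t_0,\dots,t_1\}$. For $t\in I$,
$$M_{t_0}\le(t-t_0)+\gamma_{t_0}\cdots\gamma_{t-1}M_t,$$
and so $\gamma_{t_0}\cdots\gamma_{t-1}M_t>M_{t_0}/2>|I|-1$. Since $1\le M_t\le T$ and $\eta_t\le1/8$,
$$\frac12\le\sum_{t\in I}\eta_t\le\frac58,\qquad M_t\ge\frac{|I|}2\ \ (t\in I),\qquad\prod_{t=t_0}^{t_1-1}\gamma_t\ge\frac1{2T}.\tag{19}$$

*Step 4: an initial lower bound on $J$.* The epochs with $\eta_t<1/(8T)$ contribute at most $1/8$ to the sum in (19). Hence $I$ contains at least two other epochs. Let $i<i'$ be the first two. Then $\sum_{i'<t\le t_1}\eta_t\ge1/8$.

Put $\beta=c_1/(8T)^2$. By (17),
$$\langle u_i,w_i\rangle=\langle u_i,w_i-w_{i-1}\rangle\ge\beta.$$
Let $j$ be the first index after $i$ with $\eta_j\ge\beta/(4T^2)$. Then $j\le i'$. Unrolling from epoch $i$ gives
$$w_{j-1}=w_i+\theta(w_i-w_{i-1})+e,\qquad\theta\ge0,\qquad\|e\|\le2\sum_{i<t<j}a_t\le\frac\beta2,$$
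where we used $\|g\|\le X\le2$. Thus $\|w_{j-1}\|\ge\beta/2$, and (18) yields $J_j\ge cT^{-10}$.

*Step 5: the contradiction.* By (18), (19) and induction, every $j<t\le t_1$ has $m_{t-1}\ne0$ and
$$J_t\ge(1-\eta_t)\gamma_{t-1}J_{t-1}\Big(1+\frac{c_1\eta_t^2}{\|m_{t-1}\|}\Big)>0.$$
Multiply these inequalities. Using $J_{t_1}\le4$, $J_j\ge cT^{-10}$ and (19), we get
$$\sum_{j<t\le t_1}\log\Big(1+\frac{c_1\eta_t^2}{\|m_{t-1}\|}\Big)\le C\Lambda.$$
The remaining sums are over the same range. Put $d_t=\|m_{t-1}\|+\eta_t^2$. Since $\log(1+x)\ge x/(1+x)$, we have $\sum\eta_t^2/d_t\le C\Lambda$. By (15), (16) and (19),
$$\Big(\sum d_t\Big)^2\le|I|\sum d_t^2\le2\sum M_td_t^2\le C\epsilon.$$
Cauchy–Schwarz now gives
$$\frac1{64}\le\Big(\sum\eta_t\Big)^2\le\Big(\sum\frac{\eta_t^2}{d_t}\Big)\Big(\sum d_t\Big)\le C\Lambda\sqrt\epsilon=C\sqrt{c_0}.$$
This is false for small $c_0$, which proves the lemma. $\square$
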